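\documentclass[final,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rvC}{\mathsf{C}}
\newcommand{\rvF}{\mathsf{F}_{n,\eps}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Mfb}{M^*_{\mathrm{fb}}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{The Exact Second-Order Term for Gaussian Channels with Feedback under Expected Power Constraints}
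\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the largest number of nats that can be sent over single- and two-user Gaussian channels with feedback under expected power constraints, up to an additive constant. Our first contribution concerns the additive white Gaussian noise (AWGN) channel. For blocklength $n$, power $P$ and error probability $\eps\in(0,1)$, this number is $n\rvC(\frac{P}{1-\eps})-\kappa(\frac{P}{1-\eps})\ln^* n+O(1)$, where $\rvC$ is the Gaussian capacity function, $\kappa(x)=\rvC(x)-x\rvC'(x)$, and $\ln^*$ is the iterated logarithm. This closes the gap left by Truong, Fong and Tan, whose converse has a second-order term of order $+\sqrt{n\ln n}$. A uniform version of the result covers vanishing error probabilities, and gives the exponential order of the optimal error probability at each positive rate below capacity to within an additive constant. Our second contribution is a characterization, with the same accuracy, of the entire region of achievable message sizes for the two-user AWGN multiple access channel (MAC) with feedback.
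\end{abstract}

\section{Introduction}
Noiseless feedback leaves the capacity of a memoryless channel unchanged~\cite{Sha56}, but it can greatly change the speed at which capacity is approached. The effect is especially strong on the AWGN channel when only the \emph{expected} energy of the inputs is constrained, i.e.,
\begin{equation}
\sum_{k=1}^n \bbE[X_k^2]\le nP, \label{eq:power}
\end{equation}
the expectation being over the message and the noise. The encoder can then answer rare noise patterns with very large inputs~\cite{SK66,Zig70,GN10}. Write $\rvC(x):=\frac12\ln(1+x)$, and let $\Mfb(n,P,\eps)$ be the largest size of a feedback code of length $n$ that satisfies \eqref{eq:power} and has average error probability at most $\eps$. Truong, Fong and Tan~\cite{TFT17} proved that for each fixed $\eps\in(0,1)$ and each fixed positive integer $j$,
\begin{equation}
-O\big(\ln_{(j)}n\big)\le \ln \Mfb(n,P,\eps)-n\rvC\Big(\frac{P}{1-\eps}\Big)\le B_\eps\sqrt{n\ln n}+O(\sqrt n). \label{eq:TFT}
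\end{equation}
Here $\ln_{(j)}$ is the $j$-fold composition of the logarithm, and $B_\eps^2$ is the Gaussian dispersion at power $P/(1-\eps)$. They also found the $\eps$-capacity region of the two-user AWGN-MAC with feedback, and bounded its second-order terms between $-O(\ln\ln n)$ and $O(n^{2/3})$. They left the exact second-order behavior of both channels as an open problem. We solve both problems.

\subsection{Elaborations on the Main Contributions}
Let $\ln^*x$ be the number of times the logarithm must be applied to $x$ to obtain a value at most $1$, and define
\begin{equation}
\kappa(x):=\rvC(x)-x\rvC'(x)=\frac12\ln(1+x)-\frac{x}{2(1+x)}, \label{eq:kappa}
\end{equation}
which is positive for $x>0$.

First, we show that
\begin{equation}
\ln \Mfb(n,P,\eps)=n\rvC\Big(\frac{P}{1-\eps}\Big)-\kappa\Big(\frac{P}{1-\eps}\Big)\ln^*n+O(1). \label{eq:main}
\end{equation}
Thus the second-order term is negative and unbounded for every $\eps\in(0,1)$. Its coefficient has a simple meaning: $\kappa$ is the marginal value, in nats, of one channel use when the total energy is held fixed. An optimal code gives up $\ln^*n+O(1)$ channel uses, but only a bounded amount of energy. We deduce \eqref{eq:main} from an estimate that is uniform in $\eps$ (Theorem~\ref{thm:main}), in which the number of channel uses given up is $\ln^*(n/\eps)$.

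The main work is in the converse, which has two parts. We show that a good code must reveal to the receiver, through the energy of the outputs, whether decoding is going to succeed; each unit of probability with which this prediction fails costs order $n$ nats. This removes the $\sqrt{n\ln n}$ term from \eqref{eq:TFT}. It also means that, when success is predicted, the error probability must be roughly $1/n$. We then show that this level of reliability cannot be reached unless the last $\ln^*n-O(1)$ channel uses carry almost no information.

Second, for the AWGN-MAC we show that \eqref{eq:main} applies to each of the three inequalities that define Ozarow's region~\cite{Oza84}, with a remainder that is bounded uniformly along the boundary (Theorem~\ref{thm:mac}). Here the main work is in the direct part. Away from the point of maximum sum rate, Ozarow superimposes a code that does not use feedback, and the backoff of such a code is far too large for our purposes. We use instead a linear scheme with three message points. We also arrange for the two users to correct their residual errors in the \emph{same} channel uses, since taking turns would double the second-order term.

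\subsection{Related Works}
\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Quantity & Earlier lower bound & Earlier upper bound & This paper\\ \hline
AWGN, second-order term & $-O(\ln_{(j)}n)$ \cite{TFT17} & $O(\sqrt{n\ln n})$ \cite{TFT17} & $-\kappa\ln^*n+O(1)$ (Theorem~\ref{thm:main})\\ \hline
AWGN-MAC, second-order terms & $-O(\ln\ln n)$ \cite{TFT17} & $O(n^{2/3})$ \cite{TFT17} & $-\kappa\ln^*n+O(1)$ (Theorem~\ref{thm:mac})\\ \hline
AWGN, exponential order at a fixed rate & $(1-\nu)n-O(1)$ \cite{GN10} & $(1-\nu)n+o(n)$ \cite{GN10} & $(1-\nu)n+O(1)$ (Corollary~\ref{cor:order})\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Gaussian channels with feedback under expected power constraints. The function $\kappa$ is evaluated at the signal-to-noise ratio that appears in the corresponding first-order term.}
\label{tab:comparison}
\end{table}

Table~\ref{tab:comparison} compares our results with the best earlier bounds known to us. Under a peak power constraint, the second-order term of the AWGN channel is of order $\sqrt n$ and is not affected by feedback~\cite{PPV10,FT14}. Under \eqref{eq:power} without feedback, Yang \emph{et al.}~\cite{YCDP15} showed that it is $-B_\eps\sqrt{n\ln n}$. The on-off power control in our direct parts is taken from~\cite{YCDP15,TFT17}.

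Apart from \cite{TFT17}, the closest work is that of Gallager and Nakibo\u{g}lu~\cite{GN10}, which builds on Elias~\cite{Eli56}, Schalkwijk and Kailath~\cite{SK66} and Zigangirov~\cite{Zig70}. They showed that, at a fixed rate below capacity, the reciprocal of the optimal error probability is a tower of exponentials whose height is linear in $n$, and they found the height up to a sublinear term. Our single-user code is their two-phase scheme. It was also used in~\cite{TFT17}, with a second phase of fixed length, and our only change is to let that length grow. The idea of iterating a one-step lower bound on the receiver's uncertainty (Lemma~\ref{lem:step}) also comes from~\cite{GN10}, where it is applied to two messages.

For variable-length feedback codes over discrete memoryless channels, Yavas~\cite{Yav26} recently closed an analogous gap left in~\cite{PPV11}, obtaining a second-order term that is logarithmic in the mean decoding time. His result is also uniform in $\eps$, and he also shows that the errors of a good code essentially coincide with an event visible to the receiver. The model and the tools (R\'enyi entropy and the extrinsic Jensen--Shannon divergence) differ from ours.

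Linear feedback codes for the AWGN-MAC that are described by a diagonal state matrix and a Riccati recursion were developed by Kramer~\cite{Kra02}, Elia~\cite{Elia04} and Ardestanizadeh \emph{et al.}~\cite{AWKJ12}. The linear phase of our MAC code belongs to this family. What we add is a choice of three modes that attains a prescribed boundary point with a uniformly bounded loss.

\subsection{Paper Organization}
Section~\ref{sec:awgn} treats the AWGN channel and Section~\ref{sec:mac} treats the AWGN-MAC. Section~\ref{sec:concl} concludes. Three technical lemmas for the MAC are proved in the appendices.

\section{AWGN Channel with Feedback}\label{sec:awgn}
\subsection{Notation, Channel Model, and Definitions}
\subsubsection{Notation}
Let $\phi_v$ be the density of $\calN(0,v)$ and let $\Phi$ be the standard Gaussian distribution function. We write $x^+:=\max\{x,0\}$, $\rnd{x}:=\lfloor x+\frac12\rfloor$, and $\triangle$ for the symmetric difference of events. Define
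\begin{equation}
t_0:=1,\qquad t_{j+1}:=e^{t_j},\qquad \ln^*x:=\min\{j\ge0: x\le t_j\}.
\end{equation}
We have $t_j\ge2^j$ and $t_j^2\le t_{j+1}$. The latter gives
\begin{equation}
\ln^*(xy)\le 1+\max\{\ln^*x,\ln^*y\},\qquad x,y>0. \label{eq:logstar}
\end{equation}
Our theorems involve a parameter $\eta\in(0,1)$. The letters $K$ and $c$, with or without subscripts, denote positive finite constants that depend only on $\eta$. The value of $K$ may change from one occurrence to the next.

\subsubsection{Channel Model}
The output at time $k$ is $Y_k=X_k+Z_k$, where $Z_1,Z_2,\ldots$ are independent $\calN(0,1)$ variables that are independent of the message. The encoder sees $Y^{k-1}$ before choosing $X_k$.

\subsubsection{Basic Definitions}
\begin{definition}\label{def:code}
An \emph{$(n,M,P,\eps)$-feedback code} consists of encoding functions $X_k=f_k(W,Y^{k-1})$, $1\le k\le n$, and a decoding function $\hat W=\varphi(Y^n)\in\{1,\ldots,M\}$, such that \eqref{eq:power} holds and $\Pr(\hat W\ne W)\le\eps$ when $W$ is uniform on $\{1,\ldots,M\}$. The largest $M$ for which such a code exists is $\Mfb(n,P,\eps)$. In a code \emph{with common randomness}, $f_k$ and $\varphi$ may also depend on a random variable $U$ that is independent of $(W,Z^n)$.
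\end{definition}

\begin{definition}\label{def:adm}
For a blocklength $n$ and an error probability $\eps\in(0,1)$, put
\begin{equation}
L:=\ln^*\frac n\eps,\qquad m:=n-L .
\end{equation}
The pair $(n,\eps)$ is \emph{$\eta$-admissible} if $\eps\le1-\eta$ and $m\ge\eta n$. For such a pair, define
\begin{equation}
\rvF(x):=m\,\rvC\Big(\frac{nx}{(1-\eps)m}\Big),\qquad x\ge0 .
\end{equation}
\end{definition}

\subsection{Main Result}
\begin{theorem}\label{thm:main}
For every $\eta\in(0,1)$ there is a constant $K$ such that
\begin{equation}
\big|\ln\Mfb(n,P,\eps)-\rvF(P)\big|\le K \label{eq:uniform}
\end{equation}
for all $\eta$-admissible $(n,\eps)$ and all $P\in[\eta,1/\eta]$. In particular, \eqref{eq:main} holds for every fixed $P>0$ and $\eps\in(0,1)$.
\end{theorem}

The two halves of \eqref{eq:uniform} are Propositions~\ref{prop:ach} and~\ref{prop:conv} below. To obtain \eqref{eq:main}, observe that the derivative of $u\mapsto u\rvC(y/u)$ is $\kappa(y/u)$, that $\kappa$ is Lipschitz on $[0,\infty)$, and that $L-\ln^*n\in\{0,1\}$ for $n\ge1/\eps$ by \eqref{eq:logstar}. Hence, for fixed $\eps$ and uniformly for $x$ in bounded subsets of $[0,\infty)$,
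\begin{equation}
\rvF(x)=n\rvC\Big(\frac{x}{1-\eps}\Big)-\int_m^n\kappa\Big(\frac{nx}{(1-\eps)u}\Big)\,\mathrm du
=n\rvC\Big(\frac{x}{1-\eps}\Big)-\kappa\Big(\frac{x}{1-\eps}\Big)\ln^*n+O(1). \label{eq:expand}
\end{equation}

We make two remarks. First, our code meets the error and energy constraints conditionally on each message, while our converse uses only their averages. So the theorem also holds for the maximal error probability, and when \eqref{eq:power} is imposed on each message separately. Second, admissibility allows $\eps$ to be extremely small, and at that end of the range we obtain the following sharpening of~\cite{GN10}.

\begin{corollary}\label{cor:order}
Fix $P>0$ and $0<R<\rvC(P)$, and let $\nu\in(0,1)$ solve $\nu\rvC(P/\nu)=R$. Let $\eps_n^*$ be the infimum of all $\eps$ for which an $(n,\lceil e^{nR}\rceil,P,\eps)$-feedback code exists. Then $\ln^*(1/\eps_n^*)=(1-\nu)n+O(1)$.
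\end{corollary}
\begin{IEEEproof}
Fix an integer $i$, and take $j=\lfloor(1-\nu)n\rfloor+i$ and $\eps=n/t_j$, so that $L=j$. For all large $n$, the pair $(n,\eps)$ is $\frac\nu2$-admissible, $1/t_j\le\eps\le1/t_{j-1}$, and
$|\rvF(P)-nR+i\kappa(P/\nu)|\le\kappa(P/\nu)+1$.
If $i$ is a sufficiently large positive constant, Proposition~\ref{prop:conv} gives $\eps_n^*\ge1/t_j$. If $-i$ is a sufficiently large positive constant, Proposition~\ref{prop:ach} gives $\eps_n^*\le1/t_{j-1}$.
\end{IEEEproof}

In the rest of this section, $(n,\eps)$ is $\eta$-admissible, $P\in[\eta,1/\eta]$, and
\begin{equation}
Q:=\frac{nP}{(1-\eps)m}\in[\eta,\eta^{-3}],\qquad\text{so that}\quad \rvF(P)=m\rvC(Q).
\end{equation}

\subsection{Proof of Achievability}\label{sec:ach}
We will use the following estimate, a variant of one in~\cite{GN10}. If $Z\sim\calN(0,1)$ and $d\ge4$, then, because $|\rnd{x}|\le2|x|\bone\{|x|\ge\frac12\}$,
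\begin{equation}
\bbE\big[\rnd{Z/d}^2\big]\le\frac4{d^2}\,\bbE\big[Z^2e^{Z^2/4}\big]e^{-d^2/16}=\frac{8\sqrt2}{d^2}e^{-d^2/16}\le e^{-d^2/16}. \label{eq:round}
\end{equation}

\begin{proposition}\label{prop:ach}
There is a constant $K$ such that an $(n,M,P,\eps)$-feedback code exists for every positive integer $M$ with $\ln M\le m\rvC(Q)-K$.
\end{proposition}
\begin{IEEEproof}
\subsubsection{Power Control}
Nothing is sent at time $1$. Let $p:=(1-\eps)/(1-\eps/n)$. If $\Phi(Y_1)>p$, the encoder stays silent. Otherwise, which happens with probability $p$, the terminals run an \emph{inner code}. Suppose that the inner code has
\begin{equation}
\text{length}\le n-1,\qquad \text{error probability}\le\eps/n,\qquad\text{expected energy}\le(m-1)Q. \label{eq:inner}
\end{equation}
Then decoding is correct with probability at least $p(1-\eps/n)=1-\eps$, and the expected energy is at most
$p(m-1)Q=nP\,\frac{1-1/m}{1-\eps/n}\le nP$. It remains to construct the inner code.

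\subsubsection{Coding Scheme}
Let $r_0:=2+\lceil257/\eta\rceil$, $r:=m-r_0$ and $a:=\sqrt{1+Q}$. If we take $K>r_0\rvC(\eta^{-3})$, the hypothesis gives $r\ge1$ and $M\le a^r$.
\begin{itemize}
\item The encoder sends $W/M$. The receiver observes $W/M+\Theta$, and the encoder learns the noise $\Theta\sim\calN(0,1)$.
\item In steps $k=0,\ldots,r-1$ of the \emph{linear phase}, the encoder sends $\sqrt Q\,a^k(\Theta-\hat\Theta_k)$. Here $\hat\Theta_k$ is the conditional mean of $\Theta$ given the first $k$ outputs of this phase only. The receiver then forms the integer $\hat W_0:=\rnd{M(W/M+\Theta-\hat\Theta_r)}$.
\item In steps $j=1,\ldots,L$ of the \emph{correction phase}, the encoder sends $d_j(W-\hat W_{j-1})$, where $d_j:=\sqrt{32t_{j-1}}$. On observing $Y$, the receiver sets $\hat W_j:=\hat W_{j-1}+\rnd{Y/d_j}$. It finally outputs $\hat W_L$, or an arbitrary message if $\hat W_L$ is out of range.
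\end{itemize}

\subsubsection{Analysis}
The length is $1+r+L\le n-1$. By induction, $\Theta-\hat\Theta_k\sim\calN(0,a^{-2k})$: each linear step has signal-to-noise ratio $Q$, and therefore divides the error variance by $1+Q$. Hence the linear phase uses energy $rQ$, and $\bbE[(W-\hat W_0)^2]\le4M^2a^{-2r}\le4$. For $j\ge1$ we have $W-\hat W_j=-\rnd{Z/d_j}$, where $Z$ is the noise in that step, so \eqref{eq:round} gives $\bbE[(W-\hat W_j)^2]\le e^{-2t_{j-1}}=t_j^{-2}$. The error probability is therefore at most $t_L^{-2}\le\eps/n$, and the expected energy is at most
\begin{equation}
1+rQ+\sum_{j\ge1}\frac{128}{t_{j-1}}\le rQ+257\le(m-1)Q .
\end{equation}
These bounds hold conditionally on each message, and \eqref{eq:inner} follows.
\end{IEEEproof}

\subsection{Proof of Converse}\label{sec:conv}
\paragraph*{Outline}
Lemma~\ref{lem:change} bounds $\ln M$ by the mean of an information density on the event of correct decoding. Lemma~\ref{lem:head} bounds the contribution of the first $m$ channel uses. Lemmas~\ref{lem:step} and~\ref{lem:tail} bound the contribution of the last $L$. Proposition~\ref{prop:conv} combines these estimates. We allow common randomness, because this is needed for the MAC.

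Fix an $(n,M,P,\eps)$-feedback code with common randomness $U$. Define
\begin{equation}
S:=\{\hat W=W\},\qquad s:=\Pr(S)\ge1-\eps\ge\eta,\qquad \calG_k:=\sigma(U,Y^k),\qquad \lambda:=\frac1{2(1+Q)} .
\end{equation}
Note that $\rvC(Q)=\kappa(Q)+\lambda Q$. Split the expected energy into
\begin{equation}
E_1:=\sum_{k=1}^m\bbE[X_k^2],\qquad E_2:=\sum_{k=m+1}^n\bbE[X_k^2],\qquad E_1+E_2\le nP .
\end{equation}
Given a positive probability density $q$ on $\bbR^m$ and positive conditional densities $q_k(\cdot\,|u,y^{k-1})$ for $m<k\le n$, put
\begin{equation}
\imath_1:=\ln\frac{\prod_{k=1}^m\phi_1(Z_k)}{q(Y^m)},\qquad
\imath_2:=\sum_{k=m+1}^n\ln\frac{\phi_1(Z_k)}{q_k(Y_k|U,Y^{k-1})}.
\end{equation}
Since $\bbE[e^{-\imath_1}]=\bbE[e^{-\imath_2}]=1$, both variables have integrable negative parts, so the expectations below are well defined. The first lemma is a form of the meta-converse~\cite{PPV10}.

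\begin{lemma}\label{lem:change}
For any choice of these densities, $s\ln(sM)\le\bbE[\bone_S\,\imath_1]+\bbE[\bone_S\,\imath_2]$.
\end{lemma}
\begin{IEEEproof}
Given $U=u$ and $W=w$, the density of $Y^n$ is $\prod_k\phi_1(y_k-f_k(u,w,y^{k-1}))$. Hence
\begin{equation}
\bbE\big[\bone_Se^{-\imath_1-\imath_2}\big]=\frac1M\sum_{w=1}^M\bbE\int\bone\{\varphi(U,y^n)=w\}\,q(y^m)\prod_{k>m}q_k(y_k|U,y^{k-1})\,\mathrm dy^n=\frac1M .
\end{equation}
By Jensen's inequality, $\bbE[\imath_1+\imath_2|S]\ge-\ln\bbE[e^{-\imath_1-\imath_2}|S]=\ln(sM)$.
\end{IEEEproof}

The information density fluctuates on the scale $\sqrt m$, and a code could try to profit by succeeding only when the fluctuation is favorable. The next lemma shows that the profit is bounded. The reason is that the output energy in one block of time must already predict $S$ well, so that $S$ is nearly independent of the noise in the next block.

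\begin{lemma}\label{lem:head}
There are a density $q$ and an event $G\in\calG_m$ such that
\begin{equation}
\bbE[\bone_S\,\imath_1]\le s\,m\,\kappa(Q)+\lambda E_1-c\,m\Pr(S\triangle G)+K .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $J$ be the largest integer with $2^J-1\le m$. Partition $\{1,\ldots,m\}$ into consecutive blocks $I_1,\ldots,I_J$ of lengths $\ell_j=2^{j-1}$ for $j<J$ and $\ell_J=m-2^{J-1}+1$. Then
\begin{equation}
\ell_j\ge2^{j-1},\qquad \ell_1\le2,\qquad \ell_{j}\le6\ell_{j-1}\ \ (j\ge2),\qquad \ell_J\ge m/2 . \label{eq:blocks}
\end{equation}
Define
\begin{equation}
G_j:=\Big\{\sum_{k\in I_j}Y_k^2>\Big(1+\frac Q2\Big)\ell_j\Big\},\qquad \delta_j:=\Pr(S\triangle G_j),\qquad \Xi_j:=\sum_{k\in I_j}(1-Z_k^2),
\end{equation}
and let $A:=\sum_{k\le m}X_k^2$ and $B:=\sum_{k\le m}X_kZ_k$. We have $\bbE[\Xi_j^2]=2\ell_j$ and $\bbE[\Xi_j^4]=12\ell_j^2+48\ell_j\le60\ell_j^2$.

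\emph{Step 1: the auxiliary density.} If the outputs were independent $\calN(0,1+Q)$ variables, the Chernoff bound would give $G_j^c$ a probability of at most $e^{-2c_1\ell_j}$, with one constant $c_1$ for all $Q\ge\eta$. Let $q$ be the product over the blocks of the densities
\begin{equation}
z_j^{-1}\exp\big(c_1\ell_j\bone_{G_j^c}\big)\prod_{k\in I_j}\phi_{1+Q}(y_k).
\end{equation}
The normalizing constants satisfy $z_j\le1+e^{-c_1\ell_j}$, so $\sum_j\ln z_j\le K$. Using the identity
\begin{equation}
\ln\frac{\phi_1(z)}{\phi_{1+Q}(x+z)}=\kappa(Q)+\lambda(x^2+2xz)+\lambda Q(1-z^2),
\end{equation}
we obtain
\begin{equation}
\bbE[\bone_S\,\imath_1]\le s\,m\,\kappa(Q)+\lambda\bbE[\bone_S(A+2B)]+\lambda Q\sum_j\bbE[\bone_S\Xi_j]-c_1\sum_j\ell_j\Pr(S\cap G_j^c)+K. \label{eq:step1}
\end{equation}

\emph{Step 2: the energy spent on errors.} Since $Z_k$ is independent of $(U,W,Y^{k-1})$, we have $\bbE[B]=0$ and $\bbE[e^{-B/2-A/8}]=1$. The inequality $x\le e^x$ gives $-(A+2B)\le-\frac12A+4e^{-B/2-A/8}$. Therefore
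\begin{equation}
\bbE[\bone_S(A+2B)]=E_1-\bbE[\bone_{S^c}(A+2B)]\le E_1-\tfrac12\bbE[\bone_{S^c}A]+4. \label{eq:step2a}
\end{equation}
On the event $G_j\cap\{|\Xi_j|\le Q\ell_j/4\}$, the triangle inequality gives
\begin{equation}
\sum_{k\in I_j}X_k^2\ge\Big(\sqrt{1+Q/2}-\sqrt{1+Q/4}\Big)^2\ell_j\ge c_2\ell_j .
\end{equation}
By the bound on the fourth moment, $\Pr(|\Xi_j|>Q\ell_j/4)\le K\ell_j^{-2}$. Since $\sum_j\ell_j^{-1}\le2$, it follows that
\begin{equation}
\bbE[\bone_{S^c}A]\ge c_2\sum_j\ell_j\Pr(S^c\cap G_j)-K. \label{eq:step2b}
\end{equation}
Choose $c$ so that $2c\le\min\{c_1,\lambda c_2/2\}$ for all $Q\le\eta^{-3}$. Then \eqref{eq:step1}, \eqref{eq:step2a} and \eqref{eq:step2b} yield
\begin{equation}
\bbE[\bone_S\,\imath_1]\le s\,m\,\kappa(Q)+\lambda E_1+\lambda Q\sum_{j=1}^J\bbE[\bone_S\Xi_j]-2c\sum_{j=1}^J\ell_j\delta_j+K. \label{eq:step2}
\end{equation}

\emph{Step 3: the noise fluctuations.} We have $\bbE[\bone_S\Xi_1]\le\sqrt{2\ell_1}\le2$. For $j\ge2$, the variable $\Xi_j$ has mean zero and is independent of $G_{j-1}$. Applying $|x|\le b+x^4/b^3$ with $b=c\ell_{j-1}$, and then \eqref{eq:blocks}, we get
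\begin{equation}
\bbE[\bone_S\Xi_j]=\bbE\big[(\bone_S-\bone_{G_{j-1}})\Xi_j\big]\le\bbE\big[\bone_{S\triangle G_{j-1}}|\Xi_j|\big]
\le c\ell_{j-1}\delta_{j-1}+\frac{60\ell_j^2}{(c\ell_{j-1})^3}\le c\ell_{j-1}\delta_{j-1}+\frac K{\ell_{j-1}} .
\end{equation}
Since $\lambda Q\le1$, the two sums in \eqref{eq:step2} together contribute at most $K-2c\ell_J\delta_J\le K-cm\delta_J$. Take $G:=G_J$.
\end{IEEEproof}

We turn to the last $L$ channel uses. Let $\pi_k(w):=\Pr(W=w|\calG_k)$. For an event $G\in\calG_m$ and $m\le k\le n$, define
\begin{equation}
\gamma_k:=\bbE\Big[\bone_G\sum_{w\ne w'}\pi_k(w)\pi_k(w')\Big]=\bbE\Big[\bone_G\Big(1-\sum_w\pi_k(w)^2\Big)\Big].
\end{equation}
Let $\tilde W_k$ be the smallest maximizer of $\pi_k$. We have $\sum_w\pi_k(w)^2\le\pi_k(\tilde W_k)$ and $1-\sum_w\pi_n(w)^2\le2(1-\pi_n(\hat W))$. Hence
\begin{equation}
\Pr(G\cap\{\tilde W_k\ne W\})\le\gamma_k,\qquad \gamma_n\le2\Pr(G\cap S^c). \label{eq:gamma}
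\end{equation}

\begin{lemma}\label{lem:step}
If $m<k\le n$ and $\gamma_{k-1}>0$, then
\begin{equation}
\gamma_k\ge\frac{\gamma_{k-1}}{\sqrt2}\exp\Big(-\frac{\bbE[X_k^2]}{2\gamma_{k-1}}\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $\pi:=\pi_{k-1}$ and $x_w:=f_k(U,w,Y^{k-1})$. Given $\calG_{k-1}$, the density of $Y_k$ is $\bar p(y)=\sum_w\pi(w)\phi_1(y-x_w)\le\phi_1(0)$. By Bayes' rule,
\begin{equation}
\bbE[\pi_k(w)\pi_k(w')|\calG_{k-1}]=\pi(w)\pi(w')\int\frac{\phi_1(y-x_w)\phi_1(y-x_{w'})}{\bar p(y)}\,\mathrm dy\ge\frac{\pi(w)\pi(w')}{\sqrt2}\,e^{-(x_w-x_{w'})^2/4}.
\end{equation}
Multiply by $\bone_G$, sum over $w\ne w'$ and take expectations. The weights $\bone_G\,\pi(w)\pi(w')$ have total mass $\gamma_{k-1}$, and
\begin{equation}
\bbE\Big[\bone_G\sum_{w\ne w'}\pi(w)\pi(w')(x_w-x_{w'})^2\Big]=2\bbE\big[\bone_G\var(X_k|\calG_{k-1})\big]\le2\bbE[X_k^2].
\end{equation}
Jensen's inequality for the normalized weights completes the proof.
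\end{IEEEproof}

\begin{lemma}\label{lem:tail}
Let $\delta\in(0,1)$, and suppose that some $G\in\calG_m$ satisfies $\Pr(S\triangle G)\le\delta$. Then there are conditional densities $q_{m+1},\ldots,q_n$ such that
\begin{equation}
\bbE[\bone_S\,\imath_2]\le\lambda E_2+K\Big(L-\ln^*\frac1\delta\Big)^++K .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $v_k:=(E_2+4)/\gamma_k\in[4,\infty]$. By Lemma~\ref{lem:step}, and because $\sqrt2\,v\le e^{v/2}$ for $v\ge4$,
\begin{equation}
v_k\le\sqrt2\,v_{k-1}e^{v_{k-1}/2}\le e^{v_{k-1}},\qquad m<k\le n .
\end{equation}
(This is trivial when $v_{k-1}=\infty$.) Let $h:=\ln^*(1/\delta)\ge1$. By \eqref{eq:gamma}, $v_n\ge1/\delta>t_{h-1}$. Taking logarithms repeatedly, and using $v_k\ge t_0$, we find that
\begin{equation}
v_{n-i}\ge\tau_i:=t_{(h-1-i)^+},\qquad 0\le i\le L .
\end{equation}
Fix $i\in\{1,\ldots,L\}$ and let $k:=n-i+1$. Since $\delta\le1/\tau_i$, \eqref{eq:gamma} shows that
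\begin{equation}
p_i:=\Pr(S\cap\{\tilde W_{k-1}\ne W\})\le\gamma_{k-1}+\delta\le\frac{E_2+5}{\tau_i}. \label{eq:pi}
\end{equation}
So the receiver can usually predict the next input, and we choose $q_k$ accordingly:
\begin{equation}
q_k(y|U,Y^{k-1}):=\Big(1-\frac1{2\tau_i}\Big)\phi_1\big(y-f_k(U,\tilde W_{k-1},Y^{k-1})\big)+\frac1{2\tau_i}\phi_{1+1/\lambda}(y).
\end{equation}
When $\tilde W_{k-1}=W$, we keep only the first term and use $-\ln(1-x)\le2x$ for $0\le x\le\frac12$. Otherwise we keep only the second term, and use the Cauchy--Schwarz inequality $(x+z)^2\le(1+1/\lambda)(\lambda x^2+z^2)$ in the form
$\ln\big(\phi_1(z)/\phi_{1+1/\lambda}(x+z)\big)\le\rvC(1/\lambda)+\frac\lambda2x^2$.
Summing over $i$, we obtain
\begin{equation}
\bbE[\bone_S\,\imath_2]\le\frac\lambda2E_2+\sum_{i=1}^L\Big(\frac1{\tau_i}+p_i\big(\ln(2\tau_i)+\rvC(1/\lambda)\big)\Big).
\end{equation}
At most $(L-h)^++2$ indices have $\tau_i=1$, and each contributes at most $K$ because $p_i\le1$. For the other indices, the $\tau_i$ are distinct members of $\{t_1,t_2,\ldots\}$. By $p_i\le\sqrt{p_i}$ and \eqref{eq:pi}, these contribute at most
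\begin{equation}
\sum_{j\ge1}\bigg(\frac1{t_j}+\sqrt{\frac{E_2+5}{t_j}}\,\big(\ln(2t_j)+\rvC(1/\lambda)\big)\bigg)\le K\sqrt{E_2+5}\le\frac\lambda2E_2+K ,
\end{equation}
which proves the lemma.
\end{IEEEproof}

\begin{proposition}\label{prop:conv}
Every $(n,M,P,\eps)$-feedback code with common randomness satisfies $\ln M\le m\rvC(Q)+K$.
\end{proposition}
\begin{IEEEproof}
Let $G$ be the event from Lemma~\ref{lem:head}, let $\delta_0:=\Pr(S\triangle G)$, and put $\delta:=\min\{\eps,\delta_0+1/n\}$. The hypothesis of Lemma~\ref{lem:tail} is satisfied by the whole sample space if $\delta=\eps$, and by $G$ otherwise. Since $n/\eps\le(n\delta)\delta^{-2}$, two applications of \eqref{eq:logstar} give
\begin{equation}
L-\ln^*\frac1\delta\le2+\ln^*(n\delta)\le2+\ln^*\Big(1+\frac{m\delta_0}\eta\Big).
\end{equation}
Lemmas~\ref{lem:change}, \ref{lem:head} and~\ref{lem:tail} now yield
\begin{equation}
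s\ln(sM)\le s\,m\,\kappa(Q)+\lambda nP+\Big[K\ln^*\Big(1+\frac{m\delta_0}\eta\Big)-c\,m\delta_0\Big]+K .
\end{equation}
The bracket is bounded above by a constant, because $\ln^*$ grows sublinearly. Dividing by $s\ge1-\eps\ge\eta$, we conclude that
\begin{equation}
\ln M\le m\kappa(Q)+\frac{\lambda nP}{1-\eps}+K=m\big(\kappa(Q)+\lambda Q\big)+K=m\rvC(Q)+K .
\end{equation}
This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{AWGN Multiple Access Channel with Feedback}\label{sec:mac}
\subsection{Channel Model and Definitions}
The output is now $Y_k=X_{1k}+X_{2k}+Z_k$, with the same noise as before, and it is fed back to both encoders.

\begin{definition}
An \emph{$(n,M_1,M_2,P_1,P_2,\eps)$-feedback code} consists of encoding functions $X_{jk}=f_{jk}(W_j,Y^{k-1})$, for $j=1,2$ and $1\le k\le n$, and a decoding function $(\hat W_1,\hat W_2)=\varphi(Y^n)$, such that
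\begin{equation}
\sum_{k=1}^n\bbE[X_{jk}^2]\le nP_j\quad(j=1,2),\qquad \Pr\big((\hat W_1,\hat W_2)\ne(W_1,W_2)\big)\le\eps .
\end{equation}
Here $W_1$ and $W_2$ are independent, and $W_j$ is uniform on $\{1,\ldots,M_j\}$.
\end{definition}

\begin{definition}
For $b\in\bbR$, let $\mathcal R_{n,\eps}(b)$ be the set of pairs $(x_1,x_2)$ that satisfy, for some $\rho\in[0,1]$,
\begin{align}
x_1&\le\rvF\big(P_1(1-\rho^2)\big)+b, \label{eq:mac1}\\
x_2&\le\rvF\big(P_2(1-\rho^2)\big)+b, \label{eq:mac2}\\
x_1+x_2&\le\rvF\big(P_1+P_2+2\rho\sqrt{P_1P_2}\big)+b. \label{eq:mac3}
\end{align}
\end{definition}

\subsection{Main Results}
\begin{theorem}\label{thm:mac}
For every $\eta\in(0,1)$ there is a constant $K$ with the following property. Let $(n,\eps)$ be $\eta$-admissible, let $P_1,P_2\in[\eta,1/\eta]$, and let $M_1,M_2$ be positive integers. An $(n,M_1,M_2,P_1,P_2,\eps)$-feedback code exists if $(\ln M_1,\ln M_2)\in\mathcal R_{n,\eps}(-K)$, and only if $(\ln M_1,\ln M_2)\in\mathcal R_{n,\eps}(K)$.
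\end{theorem}
\begin{IEEEproof}
Combine Propositions~\ref{prop:macach} and~\ref{prop:macconv} below.
\end{IEEEproof}

For fixed $\eps$, $P_1$ and $P_2$, the expansion \eqref{eq:expand} is uniform in $\rho$. The theorem therefore remains true, for large $n$, with $\rvF(x)$ replaced by $n\rvC(\frac x{1-\eps})-\kappa(\frac x{1-\eps})\ln^*n$ in \eqref{eq:mac1}--\eqref{eq:mac3}. This gives the second-order behavior along the whole boundary of the $\eps$-capacity region. As in the single-user case, the code meets its constraints for each message pair, so the result also holds for the maximal error probability.

In the proofs we write $Q_j:=nP_j/((1-\eps)m)\in[\eta,\eta^{-3}]$ and
\begin{equation}
R_j(\rho):=\rvC\big(Q_j(1-\rho^2)\big)\quad(j=1,2),\qquad R_{12}(\rho):=\rvC\big(Q_1+Q_2+2\rho\sqrt{Q_1Q_2}\big).
\end{equation}
The right-hand sides of \eqref{eq:mac1}--\eqref{eq:mac3} are then $mR_1(\rho)+b$, $mR_2(\rho)+b$ and $mR_{12}(\rho)+b$. The function $R_1+R_2-R_{12}$ is strictly decreasing on $[0,1]$, positive at $0$ and negative at $1$. Let $\rho^*\in(0,1)$ be its zero. Since $\rho^*$ is continuous in $(Q_1,Q_2)$, compactness gives $1-\rho^*\ge c_3$.

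\subsection{Proof of Achievability}
We need three preliminary lemmas. The first is an instance of the classical inversion formula for Cauchy matrices, and describes the stationary covariance of the linear phase. The second selects the parameters of that phase, and the third provides the correction phase. Let $\be:=(1,1,1)^{\mathsf T}$.

\begin{lemma}\label{lem:cauchy}
Let $a_1,a_2,a_3$ be distinct real numbers with $|a_i|>1$. Define
\begin{equation}
\Lambda:=\Big(\frac1{a_ia_j-1}\Big)_{i,j=1}^3,\qquad h_i:=\prod_{j\ne i}\frac{a_ia_j-1}{a_i-a_j},\qquad \Pi:=a_1a_2a_3 .
\end{equation}
Then $\Lambda$ is positive definite, and $\Gamma:=\Lambda^{-1}$ satisfies
\begin{equation}
\Gamma_{ii}=(a_i^2-1)h_i^2,\qquad (\Gamma\be)_i=(a_i^2-1)h_i\frac{\Pi}{a_i},\qquad \be^{\mathsf T}\Gamma\be=\Pi^2-1. \label{eq:cauchy}
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cauchy}.
\end{IEEEproof}

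\begin{lemma}\label{lem:modes}
For every $\rho\in[0,\rho^*)$ there are $a_1,a_2,a_3$ as in Lemma~\ref{lem:cauchy} such that $\max_i|h_i|\le K$ and
\begin{align}
\ln|a_1a_2|&=R_1(\rho), & \ln|a_3|&=R_{12}(\rho)-R_1(\rho), \label{eq:rates}\\
\Gamma_{11}+2\Gamma_{12}+\Gamma_{22}&=Q_1, & \Gamma_{33}&=Q_2. \label{eq:powers}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:modes}.
\end{IEEEproof}

\begin{lemma}\label{lem:correct}
Suppose that encoder~1 knows the integers $w_1,w_2$ and encoder~2 knows the integer $w_3$. Suppose also that an estimate $\hat w\in\bbZ^3$ of $w=(w_1,w_2,w_3)$, computed from the past outputs, satisfies $\bbE\|w-\hat w\|_\infty^6\le\mu$, where $\mu\ge1$. Then, with $L$ further channel uses and expected energy at most $K\mu$ for each encoder, the receiver can recover $w$ with error probability at most $\mu t_L^{-2}$. The procedure does not depend on the distribution of $(w,\hat w)$.
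\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:correct}.
\end{IEEEproof}

\begin{proposition}\label{prop:macach}
There is a constant $K_1$ such that an $(n,M_1,M_2,P_1,P_2,\eps)$-feedback code exists whenever $(\ln M_1,\ln M_2)\in\mathcal R_{n,\eps}(-2K_1)$.
\end{proposition}
\begin{IEEEproof}
Let $r_0\ge4$ be an integer that depends only on $\eta$ and is fixed at the end of the proof. Put $r:=m-r_0$ and $K_1:=1+r_0\rvC(4\eta^{-3})$. The constants denoted by $K$ below do not depend on $r_0$.

\subsubsection{Reduction to a Corner Point}
The numbers $x_j:=(\ln M_j+K_1)/m$ satisfy
\begin{equation}
x_1\le R_1(\rho),\qquad x_2\le R_2(\rho),\qquad x_1+x_2\le R_{12}(\rho) \label{eq:pentagon}
\end{equation}
for some $\rho\in[0,1]$. In particular, $K_1\le m\rvC(\eta^{-3})$, so $r\ge1$. If $\rho>\rho^*$, then \eqref{eq:pentagon} also holds at $\rho^*$, because there the third inequality is the sum of the first two. So we may take $\rho$ to be the largest number in $[0,\rho^*]$ for which \eqref{eq:pentagon} holds. Since $R_{12}$ is increasing, either $\rho=\rho^*$ or one of the first two inequalities is an equality. In both cases, after exchanging the users if necessary,
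\begin{equation}
x_1\le R_1(\rho),\qquad x_2\le R_{12}(\rho)-R_1(\rho).
\end{equation}
If $\rho=\rho^*$, we decrease $\rho$ so slightly that these two inequalities fail by at most $1/m$. Now take $a_1,a_2,a_3$ from Lemma~\ref{lem:modes}. By \eqref{eq:rates}, the bound $R_{12}\le\rvC(4\eta^{-3})$ and the choice of $K_1$, we have $M_1\le|a_1a_2|^r$ and $M_2\le|a_3|^r$. Put $N_i:=\lceil|a_i|^r\rceil\le2|a_i|^r$. We can then represent the first message by a pair $(w_1,w_2)$ and the second by a number $w_3$, where $w_i\in\{1,\ldots,N_i\}$. We say that encoder~1 owns the indices $1$ and $2$, and that encoder~2 owns the index $3$.

\subsubsection{Encoding and Decoding}
Both encoders see $Y_1$, so they can apply the power control of Section~\ref{sec:ach} together. It suffices to construct an inner code that satisfies \eqref{eq:inner}, with $Q_j$ in place of $Q$ for encoder $j$. Let
\begin{equation}
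\mathsf A:=\diag(a_1,a_2,a_3),\qquad \Sigma_0:=\tfrac13\diag(a_1^2-1,\,a_2^2-1,\,a_3^2-1).
\end{equation}
\begin{itemize}
\item For $i=1,2,3$ in turn, the owner of $i$ sends $w_i/N_i$ while the other encoder is silent. The owner learns the noise $\Theta_i$ in that channel use. Let $\Theta:=(\Theta_1,\Theta_2,\Theta_3)^{\mathsf T}$.
\item The linear phase has steps $k=0,\ldots,r-1$. Let $\hat\Theta^{(k)}$ be the conditional mean of $\Theta$ given the first $k$ outputs of this phase only, and let
\begin{equation}
V^{(k)}:=\mathsf A^k\Sigma_0^{1/2}\big(\Theta-\hat\Theta^{(k)}\big),\qquad 0\le k\le r .
\end{equation}
The matrices are diagonal, so the owner of $i$ knows $V^{(k)}_i$. In step $k$, encoder~1 sends $V^{(k)}_1+V^{(k)}_2$ and encoder~2 sends $V^{(k)}_3$.
\item The receiver forms $\hat w_i:=\rnd{N_i(w_i/N_i+\Theta_i-\hat\Theta^{(r)}_i)}$, and the terminals then run the procedure of Lemma~\ref{lem:correct}.
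\end{itemize}
The length of the inner code is $3+r+L\le n-1$.

\subsubsection{Power and Error Probability Analysis}
All variables in the linear phase are jointly Gaussian with mean zero, and do not depend on the messages. Let $\Sigma_k$ be the covariance matrix of $V^{(k)}$. The output in step $k$ is $Y=\be^{\mathsf T}V^{(k)}+Z$, and $V^{(k)}$ is independent of the earlier outputs of the phase. Hence $V^{(k+1)}=\mathsf A\big(V^{(k)}-\bbE[V^{(k)}|Y]\big)$, and Gaussian conditioning gives
\begin{equation}
\Sigma_{k+1}^{-1}=\mathsf A^{-1}\big(\Sigma_k^{-1}+\be\be^{\mathsf T}\big)\mathsf A^{-1}.
\end{equation}
An entrywise check shows that $\Lambda=\mathsf A^{-1}(\Lambda+\be\be^{\mathsf T})\mathsf A^{-1}$. Also, $\Sigma_0^{-1}=3\diag(\Lambda_{11},\Lambda_{22},\Lambda_{33})\succeq\Lambda$ by the Cauchy--Schwarz inequality. Therefore
\begin{equation}
\Sigma_k^{-1}-\Lambda=\mathsf A^{-k}\big(\Sigma_0^{-1}-\Lambda\big)\mathsf A^{-k}\succeq0,\qquad\text{that is,}\quad\Sigma_k\preceq\Gamma .
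\end{equation}
By \eqref{eq:powers}, encoder $j$ spends expected energy at most $Q_j$ in each linear step. By \eqref{eq:cauchy},
\begin{equation}
\var\big(N_i(\Theta_i-\hat\Theta^{(r)}_i)\big)=\frac{3N_i^2\,(\Sigma_r)_{ii}}{(a_i^2-1)\,a_i^{2r}}\le12h_i^2\le K .
\end{equation}
Consequently $\bbE\|w-\hat w\|_\infty^6\le\mu$ for every message pair, where $\mu\ge1$ depends only on $\eta$ and not on $r_0$. By Lemma~\ref{lem:correct}, the inner code has error probability at most $\mu(\eps/n)^2$, and encoder $j$ spends expected energy at most $2+rQ_j+K\mu$. Finally, choose $r_0$ so that $r_0\ge\mu$ and $(r_0-1)\eta\ge2+K\mu$. Since $n>r_0$, all the requirements in \eqref{eq:inner} hold.
\end{IEEEproof}

\subsection{Proof of Converse}
We apply Proposition~\ref{prop:conv} three times, using the correlation parameter of~\cite{Oza84,TFT17}.

\begin{proposition}\label{prop:macconv}
Every $(n,M_1,M_2,P_1,P_2,\eps)$-feedback code satisfies $(\ln M_1,\ln M_2)\in\mathcal R_{n,\eps}(K)$.
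\end{proposition}
\begin{IEEEproof}
Define
\begin{equation}
\rho_0:=\frac{\sum_{k=1}^n\bbE[X_{1k}X_{2k}]}{n\sqrt{P_1P_2}}\in[-1,1],\qquad \rho:=\min\{|\rho_0|,\rho^*\},\qquad \xi:=\rho_0\sqrt{P_1/P_2}.
\end{equation}
Since $\rho\le1-c_3$, the three powers that appear in \eqref{eq:mac1}--\eqref{eq:mac3} lie in $[\eta',1/\eta']$ for some $\eta'\in(0,\eta]$ that depends only on $\eta$. The pair $(n,\eps)$ is $\eta'$-admissible, so Proposition~\ref{prop:conv} applies to these powers with one constant $K$.

Expanding the square gives
\begin{equation}
\sum_{k=1}^n\bbE[(X_{1k}-\xi X_{2k})^2]\le nP_1(1-\rho_0^2)\le nP_1(1-\rho^2).
\end{equation}
Let $Y_k':=Y_k-(1+\xi)X_{2k}=(X_{1k}-\xi X_{2k})+Z_k$. By induction on $k$, the sequence $Y^k$ is a function of $(W_2,Y_1',\ldots,Y_k')$. So the inputs $X_{1k}-\xi X_{2k}$, the outputs $Y_k'$ and the estimate $\hat W_1$ form an $(n,M_1,P_1(1-\rho^2),\eps)$-feedback code with common randomness $U=W_2$. Proposition~\ref{prop:conv} gives $\ln M_1\le mR_1(\rho)+K$. By symmetry, $\ln M_2\le mR_2(\rho)+K$.

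If $\rho=\rho^*$, adding these two bounds gives $\ln(M_1M_2)\le mR_{12}(\rho)+K$. Otherwise $\rho=|\rho_0|$, and
\begin{equation}
\sum_{k=1}^n\bbE[(X_{1k}+X_{2k})^2]\le n\big(P_1+P_2+2\rho\sqrt{P_1P_2}\big).
\end{equation}
The same bound then follows from Proposition~\ref{prop:conv}, applied to the single-user code with message $(W_1,W_2)$ and inputs $X_{1k}+X_{2k}$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
For the AWGN channel and the two-user AWGN-MAC with feedback and expected power constraints, we have found the optimal message sizes to within constant factors. For a fixed error probability the second-order term is $-\kappa\ln^*n$, and the same formula, in its uniform version, extends to the error probabilities attained at fixed rates below capacity.

We have not determined the bounded remainder, and we have made no attempt to optimize the constants. Since $\ln^*n\le4$ at every practical blocklength, good numerical bounds on the remainder would be useful. Our estimates also do not cover the regimes $\eps\to1$ and $m=o(n)$, in which the effective power $Q$ is unbounded.

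\appendices
\section{Proof of Lemma~\ref{lem:cauchy}}\label{app:cauchy}
Put $g_i:=(a_i^2-1)h_i\ne0$. Partial fractions give
\begin{equation}
\prod_{j=1}^3\frac{a_jz-1}{z-a_j}=\Pi+\sum_{j=1}^3\frac{g_j}{z-a_j}. \label{eq:pf}
\end{equation}
Replacing $z$ by $1/z$, we get
\begin{equation}
H(z):=\prod_{j=1}^3\frac{z-a_j}{a_jz-1}=\Pi-\sum_{j=1}^3\frac{g_jz}{a_jz-1},\qquad\text{so}\quad
\frac{H(z)-H(z')}{z-z'}=\sum_{j=1}^3\frac{g_j}{(a_jz-1)(a_jz'-1)} .
\end{equation}
The product formula shows that $H(a_i)=0$ and $H'(a_i)=1/g_i$. Hence
\begin{equation}
\sum_{j=1}^3\frac{g_ig_j}{a_ia_j-1}\cdot\frac1{a_ja_l-1}=\bone\{i=l\}.
\end{equation}
So $\Lambda$ is invertible and $\Gamma_{ij}=g_ig_j/(a_ia_j-1)$, which gives the first identity in \eqref{eq:cauchy}. Since $\Lambda_{ij}=\sum_{k\ge1}a_i^{-k}a_j^{-k}$, the matrix $\Lambda$ is positive semidefinite, and therefore positive definite. The equation $H(a_i)=0$ reads $\sum_jg_j/(a_ia_j-1)=\Pi/a_i$, which gives the second identity. Setting $z=0$ in \eqref{eq:pf} gives $\sum_ig_i/a_i=\Pi-1/\Pi$, and the third identity follows by summing the second over $i$.

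\section{Proof of Lemma~\ref{lem:modes}}\label{app:modes}
Put $\beta:=e^{R_1(\rho)}$ and $\alpha:=e^{R_{12}(\rho)-R_1(\rho)}$. Then
\begin{equation}
\beta^2-1=Q_1(1-\rho^2),\qquad \beta^2(\alpha^2-1)=\big(\rho\sqrt{Q_1}+\sqrt{Q_2}\big)^2. \label{eq:ab}
\end{equation}
In particular, $1<\beta\le K$ and $1+c_4\le\alpha\le K$. Let $\theta:=\sqrt{Q_2/(\alpha^2-1)}$. By \eqref{eq:ab}, $\sqrt{\alpha^2-1}\,(\beta-\theta)=\rho\sqrt{Q_1}$, so $\theta\le\beta$. We take
\begin{equation}
a_1:=-\beta/x,\qquad a_2:=x,\qquad a_3:=\alpha,\qquad\text{where}\quad 1<x<\min\{\alpha,\beta\}.
\end{equation}
These numbers are distinct, exceed $1$ in absolute value and satisfy \eqref{eq:rates}. Moreover,
\begin{equation}
h_3=-\psi(x),\qquad\text{where}\quad \psi(x):=\frac{\alpha\beta+x}{\alpha x+\beta}\cdot\frac{\alpha x-1}{\alpha-x}.
\end{equation}

We claim that $x$ can be chosen so that $\psi(x)=\theta$. The function
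\begin{equation}
\Delta(y):=(\beta^2-1)(y^2-1)-(\alpha^2-1)(\beta-y)^2
\end{equation}
is strictly increasing on $[0,\beta]$. It vanishes at $y=\psi(1)=(\alpha\beta+1)/(\alpha+\beta)$, because at that point
\begin{equation}
y^2-1=\frac{(\alpha^2-1)(\beta^2-1)}{(\alpha+\beta)^2},\qquad \beta-y=\frac{\beta^2-1}{\alpha+\beta}>0 .
\end{equation}
On the other hand, $\Delta(\theta)=Q_1\big((1-\rho^2)\theta^2-1\big)$. This is positive, since $\rho<\rho^*$ means that $\alpha^2-1<Q_2(1-\rho^2)$. Hence $\psi(1)<\theta\le\beta$. As $x$ increases to $\min\{\alpha,\beta\}$, the value $\psi(x)$ tends to $\infty$ if $\alpha\le\beta$, and to $(\alpha\beta-1)/(\alpha-\beta)>\beta$ if $\alpha>\beta$. The claim follows from the intermediate value theorem.

With this $x$, \eqref{eq:cauchy} and \eqref{eq:ab} give
\begin{align}
\Gamma_{33}&=(\alpha^2-1)\theta^2=Q_2,\\
(\Gamma\be)_3&=(\alpha^2-1)\theta\beta=Q_2+\rho\sqrt{Q_1Q_2},\\
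\be^{\mathsf T}\Gamma\be&=\alpha^2\beta^2-1=Q_1+Q_2+2\rho\sqrt{Q_1Q_2}.
\end{align}
Thus $\Gamma_{11}+2\Gamma_{12}+\Gamma_{22}=\be^{\mathsf T}\Gamma\be-2(\Gamma\be)_3+\Gamma_{33}=Q_1$, which proves \eqref{eq:powers}.

Finally, $|a_i|\le K$, so to bound the $h_i$ it suffices to bound the gaps between the $a_i$ from below. Both $a_2-a_1$ and $a_3-a_1$ exceed $2$. The first factor of $\psi(x)$ is at least $1$, because $(\alpha-1)(\beta-x)\ge0$. Hence $(\alpha x-1)/(\alpha-x)\le\theta\le\beta$, and so $a_3-a_2\ge(\alpha-1)/\beta\ge c_4/K$.

\section{Proof of Lemma~\ref{lem:correct}}\label{app:correct}
The encoders interleave the digits of their errors, so that the sum formed by the channel determines all three errors. Every integer has a unique finite balanced ternary expansion $x=\sum_{l\ge0}b_l3^l$ with $b_l\in\{-1,0,1\}$. The digits $b_l$ with $l\ge i$ all vanish if and only if $|x|<3^i/2$. Define
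\begin{equation}
\omega(x):=\sum_{l\ge0}b_l27^l,\qquad T(u):=\omega(u_1)+3\omega(u_2)+9\omega(u_3),\qquad u\in\bbZ^3 .
\end{equation}
Then $T:\bbZ^3\to\bbZ$ is a bijection. For each integer $i\ge0$, we have $\|u\|_\infty<3^i/2$ if and only if $|T(u)|<27^i/2$. For $u\ne0$, the least such $i$ satisfies $3^{i-1}\le2\|u\|_\infty<3^i$ and $27^{i-1}\le2|T(u)|<27^i$. Hence, for all $u$,
\begin{equation}
\tfrac17\|u\|_\infty^3\le|T(u)|\le108\|u\|_\infty^3. \label{eq:T}
\end{equation}

Let $\hat w^{(0)}:=\hat w$ and $D^{(j)}:=w-\hat w^{(j)}$. In step $j=1,\ldots,L$, write $u:=D^{(j-1)}$. Through the feedback, encoder~1 knows $(u_1,u_2)$ and encoder~2 knows $u_3$. They send $d_jT(u_1,u_2,0)$ and $d_jT(0,0,u_3)$ respectively, where $d_j>0$ is chosen below. The receiver observes $Y=d_jT(u)+Z$ and sets $\hat w^{(j)}:=\hat w^{(j-1)}+T^{-1}(\rnd{Y/d_j})$. With $\zeta_j:=\rnd{Z/d_j}$, we have
\begin{equation}
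D^{(j)}=u-T^{-1}\big(T(u)+\zeta_j\big).
\end{equation}
This is zero if $\zeta_j=0$. Otherwise $|\zeta_j|\ge1$, and \eqref{eq:T} gives $\|D^{(j)}\|_\infty^3\le4\|u\|_\infty^3+28\big(108\|u\|_\infty^3+|\zeta_j|\big)$. So there is an absolute constant $K_0\ge1$ such that, in both cases,
\begin{equation}
\|D^{(j)}\|_\infty^6\le K_0\big(1+\|D^{(j-1)}\|_\infty^6\big)\zeta_j^2 .
\end{equation}
Choose $d_j^2:=32t_{j-1}+16\ln(2K_0)$. We claim that $\bbE\|D^{(j)}\|_\infty^6\le\mu t_j^{-2}$ for $0\le j\le L$. This holds for $j=0$ by hypothesis. If it holds for $j-1$, then, since $\zeta_j$ is independent of $D^{(j-1)}$, \eqref{eq:round} gives
\begin{equation}
\bbE\|D^{(j)}\|_\infty^6\le K_0(1+\mu)e^{-d_j^2/16}\le\mu e^{-2t_{j-1}}=\mu t_j^{-2}.
\end{equation}
It follows that $\Pr(D^{(L)}\ne0)\le\mu t_L^{-2}$. By \eqref{eq:T}, each encoder spends expected energy at most $108^2\mu\sum_{j\ge1}d_j^2t_{j-1}^{-2}\le K\mu$.

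\end{document}
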